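\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Notation}[Theorem]{Notation}

\def\js{\mathcal{C}^{(k)}_{2,n}}
\def\V{\mathcal{V}}
\def\CC{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Jet Schemes of Commuting Matrix Pairs]{Jet Schemes of Commuting Matrix Pairs: Irreducibility up to Size Eight and Reducibility from Size Eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero every jet scheme of the scheme of commuting pairs of $n\times n$ matrices is irreducible when $n\le 8$. When $n\ge 11$, the $k$-th jet scheme is reducible for every $k\ge2$, and in characteristic zero its number of components is at least a positive constant times $k^{\lfloor n/11\rfloor}$.
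\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field, and let $\mathcal C_{2,n}$ be the scheme defined by the entries of $XY-YX$, where $X$ and $Y$ are generic $n\times n$ matrices. It is irreducible of dimension $n^2+n$ (\cite{MT}, \cite{Ge}). The closed points of its $k$-th jet scheme $\js$ are the commuting pairs $A=\sum A_it^i$, $B=\sum B_it^i$ in $M_n(F[t]/t^{k+1})$. Equivalently, they are the commuting pairs in the centralizer of a nilpotent matrix with $n$ Jordan blocks of size $k+1$.

Musta\c t\u a \cite{M1} proved that a complex local complete intersection variety has irreducible jet schemes exactly when its singularities are rational. In that setting every component of a jet scheme has at least the expected dimension, so irreducibility can be proved by upper bounds alone. For $\js$ the expected dimension is $(n^2+n)(k+1)$, while counting equations gives only the lower bound $(n^2+1)(k+1)$. A proof of irreducibility must therefore exclude small components as well as large ones.

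Write $N(k)$ for the least integer such that $\js$ is reducible for all $n\ge N(k)$. Sethuraman and \v Sivic \cite{SS} proved that $N(k)$ exists. Their bound is $29$ for $k=1$ and grows roughly like $15k$. They also proved irreducibility for $n=3$ and all $k$, the case $n=2$ being in \cite{NS}. These jet schemes were studied further by Llopis Vidal \cite{LV}. We know of no earlier proof, for any $n\ge4$, that they are all irreducible.

We prove the following three statements.
\begin{enumerate}
\item In characteristic zero, $\js$ is irreducible for all $n\le8$ and all $k$ (Theorem \ref{thm:irr}).
\item In every characteristic, $\js$ is reducible for all $n\ge11$ and all $k\ge2$ (Theorem \ref{thm:red}).
\item In characteristic zero, $\js$ has at least $c_nk^{\lfloor n/11\rfloor}$ components, with $c_n>0$ independent of $k$ (Theorem \ref{thm:many}).
\end{enumerate}
In characteristic zero we thus have
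\[
9\le N(k)\le 11\qquad\text{for every }k\ge2 .
\]
We have not been able to decide the sizes $n=9,10$. For $k=1$ the range becomes $9\le N(1)\le29$.

Most of the paper is devoted to the first statement. We deform the equation $[A,B]\in t^{k+1}M_n$ to $[A,B]\in(f_0+f_1A+f_2B)M_n$, where the $f_i$ are polynomials in $t$. Trace identities make some of these equations redundant, and the new parameters compensate for those that remain.

Several ingredients have earlier sources. Trace syzygies of the commuting ideal appear in \cite{H}, and our use of them follows the idea of semiregularity (see \cite{BF}). The triangular estimate in Lemma \ref{lem:lattice} is modelled on dimension counts for affine Springer fibers (\cite{KL}, \cite{GKM}). Lemma \ref{lem:alt} is an eight-point counterpart of Scala's theorem \cite{Sc} that the ideal of alternants of at most seven points in the plane is log canonical.

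\section{Reducibility of $\js$ for $n\ge 11$}

\begin{Notation}
Put $m=k+1$, and let $\V_n\subset M_n(F[t]/t^m)^2$ be the set of closed points of $\js$. Let $U$ and $U'$ be the open subsets where $A_0$, respectively $B_0$, is $1$-regular, that is, has one-dimensional eigenspaces. By \cite[\S2 and \S4]{SS}, both are irreducible of dimension $(n^2+n)m$, and they have the same closure $\overline U$.

For $A\in M_n(F[[t]])$, the map $\ad A$ has rank at most $n^2-n$. Its Smith form therefore consists of $n$ zeros and entries $t^{e_1},\dots,t^{e_{n^2-n}}$ with $0\le e_i\le\infty$. We put $\tau(A)=\sum e_i$, which is the least order of an $(n^2-n)$-minor of $\ad A$. The centralizer of $A$ modulo $t^m$ has dimension
\begin{equation}\label{eq:cent}
nm+\sum_i\min(e_i,m).
\end{equation}
\end{Notation}

As in \cite{SS}, reducibility comes from a large family of block matrices.

\begin{Theorem}\label{thm:red}
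If $n\ge11$ and $k\ge2$, then $\js$ is reducible.
\end{Theorem}

\begin{proof}
Let $r=\lfloor n/2\rfloor$ and $s=r(n-r)$. For an $r$-dimensional subspace $P\subset F^n$, let $\mathfrak p$ be the algebra of matrices preserving $P$, and let $\mathfrak n=\mathrm{Hom}(F^n/P,P)\subset\mathfrak p$. Consider those $A$ for which, for some $P$ and some scalar $\lambda$, the matrix $A_0-\lambda I$ has rank $r$ and lies in $\mathfrak n$, and $A_1\in\mathfrak p$. Since $A_0$ determines $P$ and $\lambda$, the pair $(A_0,A_1)$ depends on $s+s+1+(n^2-s)$ parameters. So these $A$ form a set of codimension $n^2-s-1$.

Modulo $t^3$, the map $\ad A$ sends the $(2n^2+1)$-dimensional space $FI+\mathfrak n+t\mathfrak p+t^2M_n(F)$ into the $(n^2-1)$-dimensional space $t\mathfrak n+t^2(\mathfrak p\cap\mathfrak{sl}_n)$. By \eqref{eq:cent},
\begin{equation}\label{eq:big}
\sum_i\min(e_i,3)\ge n^2-3n+2 .
\end{equation}
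For $m\ge3$, the commuting pairs with such an $A$ therefore form a set of dimension at least $(n^2+n)m+s-3n+3$. This set misses $U$, and $s\ge3n-3$ for $n\ge11$. Hence it is not contained in $\overline U$.
\end{proof}

From now on the characteristic is zero. Since $\js$ is defined over $\mathbb Q$, we may take $F=\CC$. For fixed $k$, let $\nu(n)$ be the number of irreducible components of $\V_n$.

\begin{Lemma}\label{lem:sum}
If $n=n_1+n_2$, then $\nu(n)\ge2^{-n}\nu(n_1)\nu(n_2)$. If $\nu(n_1)>1$, then $\nu(n)>1$.
\end{Lemma}

\begin{proof}
Consider triples $(A,B,\pi)$, where $(A,B)\in\V_n$ and $\pi\in M_n(\CC[t]/t^m)$ is a spectral projection of $A$ of rank $n_1$. They form a bundle with connected structure group over the irreducible variety of idempotents of rank $n_1$. The fiber is the open subset of $\V_{n_1}\times\V_{n_2}$ where the two first matrices have disjoint spectra. Adding scalars shows that this subset is dense. So the triples have $\nu(n_1)\nu(n_2)$ components.

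Forgetting $\pi$ is a local isomorphism and is at most $2^n$-to-one, which gives the inequality. A component of $\V_{n_1}$ on which $A_0$ is never $1$-regular gives a component of $\V_n$ with the same property.
\end{proof}

\begin{Theorem}\label{thm:many}
For each $n$ there is $c_n>0$ such that $\js$ has at least $c_nk^{\lfloor n/11\rfloor}$ irreducible components for all $k\ge1$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:sum} we may assume $n=11$. Let $\gamma>0$ be the log canonical threshold of the ideal of $(n^2-n)$-minors of $\ad A$ on $M_n(\CC)$. By \cite[\S3]{M2}, the set $\{\tau\ge j\}$ has codimension at least $\gamma j$, with equality for all multiples $j$ of some $j_0\ge1$. By \eqref{eq:big}, the set $\{\tau\ge90\}$ has codimension at most $90$. Hence $\gamma\le1$.

Let $j<m$ be a multiple of $j_0$. By \eqref{eq:cent}, for $i\le j$ the subset $\{\tau(A)=i\}$ of $\V_n$ has dimension at most $(n^2+n)m+(1-\gamma)i$, with equality for $i=j$. So the open set $\{\tau(A)\le j\}$ has a component on which $\tau(A)=j$ generically. This gives $1+\lfloor k/j_0\rfloor$ distinct components of $\V_n$.
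\end{proof}

\section{An Estimate for Arcs of $8\times8$ Matrices}

In this section we compare the codimension of a family of matrices over power series with the size of their centralizers. The result is Proposition \ref{prop:arc}.

\begin{Notation}
Let $\kappa\supset\CC$ be an algebraically closed field, let $O=\kappa[[t^{1/e}]]$, and let $K$ be its fraction field, with valuation $v$ normalized by $v(t)=1$. We enlarge $\kappa$ and $e$ whenever necessary. Lengths of $O$-modules are divided by $e$, so that enlarging does not change them. The \emph{index} $\ind L$ of a lattice $L\subset K^r$ is the valuation of the determinant of a basis of $L$.

By a \emph{derivation} we mean a $\CC$-derivation $D$ of $\kappa$, applied coefficientwise to $K$. Thus $Dt=0$ and
\begin{equation}\label{eq:D}
v(Dx)\ge v(x)\qquad(x\in K).
\end{equation}
\end{Notation}

\subsection{An Alternant of Eight Points}

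A complex polynomial $G$ is \emph{log canonical} if $|G|^{-2s}$ is locally integrable for all $0<s<1$. Equivalently, if on a log resolution $G$ and the Jacobian are locally $\prod y_i^{a_i}$ and $\prod y_i^{k_i}$ up to units, then $k_i+1\ge a_i$ for all $i$ (\cite[\S8]{Ko}).

\begin{Lemma}\label{lem:det}
Let $G$ be a log canonical polynomial in $r$ variables. For $x\in O^r$ and derivations $D_1,\dots,D_r$ we have $v(\det(D_ix_j))\ge v(G(x))$. If $G$ is homogeneous for positive weights whose sum is $\deg G$, the inequality holds for all $x\in K^r$.
\end{Lemma}

\begin{proof}
The determinant vanishes unless the $x_j$ are algebraically independent over $\CC$. If they are, $x$ lifts to a log resolution by properness. The chain rule and \eqref{eq:D} then give
\[
v(\det(D_ix_j))\ge\sum(k_i+1)v(y_i)\ge\sum a_iv(y_i)=v(G(x)).
\]
For the last assertion, scale $x$ into $O^r$ by the weighted action of a power of $t$. Both sides change by the same amount.
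\end{proof}

\begin{Lemma}\label{lem:lc}
Let $g_c=XY(X+Y)+c_1XY+c_2X+c_3Y+c_4$. The polynomial $G=\prod_{i=1}^8g_c(X_i,Y_i)$ in the twenty variables $c_j,X_i,Y_i$ is log canonical. It is homogeneous for positive weights whose sum is its degree.
\end{Lemma}

\begin{proof}
The family $g_c$ is the miniversal deformation of the curve singularity $D_4$. More generally, let $g_c$ be the standard miniversal deformation of one of the following singularities, and let $G=\prod_{i=1}^lg_c(X_i,Y_i)$ with $l\le8$.
\[
\begin{array}{c|c|c|c|c}
&\text{weights of }X,Y&\deg g_c&\text{weights of }c&\text{sum of weights}-\deg G\\ \hline
A_1&1,1&2&2&2\\
A_2&2,3&6&4,6&10-l\\
A_3&1,2&4&2,3,4&9-l\\
D_4&1,1&3&1,2,2,3&8-l
\end{array}
\]
We show that $G$ is log canonical by induction on $l$ plus the Milnor number. The last column is nonnegative, so by weighted scaling it suffices to check integrability near points other than the origin.

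Fix such a point. If $(X_i,Y_i)$ is off the curve $g_c=0$, the $i$-th factor is a unit. If it is a smooth point of the curve, the $i$-th factor can replace $X_i$ or $Y_i$ as a coordinate. Group the other factors according to the singular point at which they lie. By openness of versality (see \cite[Chapter II]{GLS}), the family is jointly versal for the singular points of each fiber. So $G$ is locally a unit times a product, in disjoint sets of variables, of coordinates and polynomials of the kind under consideration. If $c\ne0$, the singularities that occur have smaller Milnor number and are of type $A_1$, $A_2$ or $A_3$. If $c=0$, fewer than $l$ points lie at the singularity. The induction hypothesis and Fubini's theorem finish the proof.
\end{proof}

Let $\mathcal P$ be the span of $1,x,y,x^2,xy,y^2,x^2y,xy^2$. Let $\Delta$ be the determinant of the values of these monomials at eight points $(x_i,y_i)$.

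\begin{Lemma}\label{lem:alt}
Let $a,b\in O^8$, and let $D_1,\dots,D_{16}$ be derivations. The determinant with rows $(D_ia,D_ib)$ has valuation at least $v(\Delta(a,b))$.
\end{Lemma}

\begin{proof}
A general $f\in\mathcal P$ is uniquely of the form $\rho\,g_c(\sigma(x-x_0),y-y_0)$. Indeed, the coefficients of $x^2y$, $xy^2$, $x^2$, $y^2$ in this expression are $\rho\sigma^2$, $\rho\sigma$, $-\rho\sigma^2y_0$, $-\rho\sigma x_0$. Those of $xy,x,y,1$ are triangular in $c$, with diagonal $\rho\sigma,\rho\sigma,\rho,\rho$. The volume form on $\mathcal P$ is therefore
\[
df=\pm\rho^8\sigma^8\,\frac{d\rho}\rho\wedge\frac{d\sigma}\sigma\wedge dx_0\wedge dy_0\wedge dc .
\]
Put $u_i=f(x_i,y_i)$, $X_i=\sigma(x_i-x_0)$ and $Y_i=y_i-y_0$. Computing the form $\bigwedge dx_i\,dy_i\wedge df/\prod u_i$ on $\CC^{16}\times\mathcal P$ in two systems of birational coordinates gives
\begin{equation}\label{eq:forms}
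\frac{\bigwedge dx_i\,dy_i}{\Delta}\wedge\bigwedge\frac{du_i}{u_i}
=\pm\frac{d\rho}\rho\wedge\frac{d\sigma}\sigma\wedge dx_8\wedge dy_8\wedge\frac{dc\wedge\bigwedge dX_i\,dY_i}{G}.
\end{equation}
Here we have used $x_0=x_8-X_8/\sigma$ and $y_0=y_8-Y_8$.

We may assume that the $a_i,b_i$ are algebraically independent over $\CC$. Adjoin new transcendentals $u_1,\dots,u_8$ to $\kappa$. Evaluate \eqref{eq:forms} at the generic point $(a,b,u)$, on the $D_i$ and the $\partial/\partial u_i$. By Laplace expansion, \eqref{eq:D}, and Lemmas \ref{lem:det} and \ref{lem:lc}, the right side lies in $O$. The left side is a unit times the given determinant divided by $\Delta(a,b)$.
\end{proof}

\subsection{Lattices of Rank Eight}

We identify $K^8$ with the diagonal matrices. Let $L\subset O^8$ be a lattice containing $(1,\dots,1)$, and put
\[
\Lambda=\mathrm{End}(L)\subset M_8(K),\qquad E=\Lambda\cap K^8\subset L,\qquad\delta=\ind E .
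\]
For $i\ne j$ let $v_{ij}=\min_{x\in E}v(x_i-x_j)$, and let $H=\max v_{ij}$. Let $\delta'$ be the index of the lattice
\[
E'=\{x\in O^8: v(x_i-x_j)\ge v_{ij}\text{ for all }i\ne j\}.
\]
Take $b\in E$ with $v(b_i-b_j)=v_{ij}$ for all $i\neq j$. Let $d$ be the length of the kernel of $\ad b$ on $(M_8(O)+\Lambda)/\Lambda$.

\begin{Lemma}\label{lem:lattice}
If $H>0$ and $t^wO^8\subset E$, then $d<2\delta+\delta'$ and $d<2\delta+w+2H$.
\end{Lemma}

\begin{proof}
For each $s\ge0$, the relation $v_{ij}>s$ partitions the indices into \emph{classes}. As $s$ varies, the classes with five, six or seven elements are nested. Choose an index outside all of them and call it $1$.

We order the other indices by building a basis of $L$, beginning with $(1,\dots,1)$. Among the vectors of $L$ whose first $i-1$ coordinates vanish, choose one of least valuation $\lambda_i$, and let $i$ label a coordinate where this valuation is attained. Then $L=u\,\mathrm{diag}(t^{\lambda_i})O^8$, where $u$ is lower unitriangular over $O$ and $0=\lambda_1\le\dots\le\lambda_8\le w$. Note also that $H\le w$.

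Conjugation by $u$ identifies $(M_8(O)+\Lambda)/\Lambda$ with $\bigoplus_{i>j}O/t^{\lambda_i-\lambda_j}$. The operator $\ad(u^{-1}bu)$ is triangular for the filtration by $i-j$, with diagonal entries $b_i-b_j$. Hence
\begin{equation}\label{eq:d}
d\le\sum_{i>j}\min(\lambda_i-\lambda_j,v_{ij}).
\end{equation}
Triangular bases of $E$ and $E'$ give
\begin{equation}\label{eq:delta}
\delta\ge\sum_{i\ge2}\max\bigl(\lambda_i,\max_{j<i}v_{ij}\bigr),\qquad
\delta'\ge\sum_{i\ge2}\max_{j<i}v_{ij}.
\end{equation}

Now fix $s$, and let $p$ be the number of $i$ with $\lambda_i\le s$. Define four integers as follows:
\begin{itemize}
\item $8-\rho$ is the number of classes;
\item $8-\sigma$ is the number of classes that meet $\{1,\dots,p\}$;
\item $x$ is the number of pairs in a common class with $i-j\ge4$;
\item $y$ is the number of pairs with $j\le p<i$ and $i-j\le3$.
\end{itemize}
Put $\varphi=x+y-2\sigma$ and $\psi=\sum_C\binom{|C|}2-2\sigma$, where $C$ runs over the classes. With integrals taken over $s\ge0$, \eqref{eq:delta} says that $\delta\ge\int\sigma$ and $\delta'\ge\int\rho$. In \eqref{eq:d} we may use $v_{ij}$ for $i-j\ge4$ and $\lambda_i-\lambda_j$ otherwise, or use $v_{ij}$ throughout. This gives
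\begin{equation}\label{eq:int}
d-2\delta\le\int\varphi,\qquad d-2\delta\le\int\psi .
\end{equation}

If $\sigma=0$, then $\rho=\varphi=\psi=0$. For $\sigma\ge1$ we claim the following bounds.
\[
\begin{array}{l|c|c|c}
&\rho&\varphi\le&\psi\le\\ \hline
\text{one class}&7&2&14\\
\text{a class of size $6$ or $7$}&\ge5&2&9\\
\text{all classes of size at most $5$, and }\rho\ge3&\ge3&3&2\\
\rho\le2&\le2&\rho+1&\rho-2
\end{array}
\]
We have $\sigma\ge\max(\rho,8-p)$, and $y=3,5,6,6,6,5,3,0$ for $p=1,\dots,8$. Hence $y-\sigma\le3$ and $y-2\sigma\le1$. Also $\psi\le\sum_C\bigl(\binom{|C|}2-2|C|+2\bigr)$, and the summand is $0,-1,-1,0,2,5,9,14$ for $|C|=1,\dots,8$. This proves the first three bounds on $\psi$. The fourth follows from $\sigma\ge\max(1,\rho)$.

In the first row $x=10$ and $\sigma=7$, so $\varphi\le2$. In the other rows, consider the graph whose edges are the pairs counted by $x$, and let $\gamma$ be its number of independent cycles. Then $x\le\rho+\gamma$, so $\varphi\le\gamma+y-\sigma$. Every cycle contains at least two of $1,2,3$ and at least two of $6,7,8$, so only one class can contain cycles. If that class has four elements, then $\gamma\le1$. If it has more, it omits $1$, and the only possible cycle is $2,7,3,8$. Thus $\gamma\le1$ in either case, which proves the second row.

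In the third row, $\varphi\ge4$ would force $\gamma=1$, $\sigma=\rho=3$ and $y=6$. The classes would then be a $4$-cycle and four singletons, all meeting $\{1,\dots,5\}$. This is impossible, since one of $6,7,8$ would be a singleton. In the fourth row $\gamma=0$, so $\varphi\le\rho+y-2\sigma\le\rho+1$. The claim follows.

In every row $(3\varphi+2\psi)/5<\rho$. Since $\sigma\ge1$ on $[0,H)$, \eqref{eq:int} gives $d-2\delta<\delta'$. In every row we also have $(12\varphi+\psi)/13<3$. This average is at most $1$ for $s\ge H$, where $\rho=0$, and it vanishes for $s\ge w$. Hence $d-2\delta<3H+(w-H)$.
\end{proof}

\subsection{The Estimate}

Let $A\in M_8(\kappa[[t]])$, and suppose that the matrices $DA$, as $D$ runs over all derivations, form a $\kappa$-subspace of finite codimension $c$. An example is the \emph{generic arc} of an irreducible subvariety of codimension $c$ in $M_8(\CC[t]/t^r)$. It is obtained from the generic point by taking independent transcendentals for all higher coefficients. In that case the $DA$ are exactly the lifts of the tangent vectors to the subvariety.

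The entries of $A$ are algebraically independent over $\CC$. So $A$ has distinct eigenvalues $a_i$, which lie in $O$ for suitable $e$. Write $A=g^{-1}ag$ with $a$ diagonal, and put $L=gO^8$. Rescaling the rows of $g$, we arrange first that every coordinate maps $L$ onto $O$, and then that $(1,\dots,1)\in L$. We use the notation of the previous subsection for this lattice. In particular, $g^{-1}Eg$ is the centralizer of $A$ in $M_8(O)$.

Choose a basis $Z_1,\dots,Z_8$ of this centralizer defined over $\kappa[[t]]$. Adjoin transcendentals $\beta_i$ to $\kappa$, and put $B=\sum\beta_iZ_i=g^{-1}bg$. Then $v(b_i-b_j)=v_{ij}$. Let $\tau=\tau(A)$, and let $\epsilon$ be the length of $E/O[a,b]$.

\begin{Proposition}\label{prop:arc}
If $H=0$, then $\epsilon=0$ and $c\ge\tau$. If $H>0$ and $t^wO^8\subset E$, then
\[
c>\tau\qquad\text{and}\qquad c>\tau+\epsilon-w-2H .
\]
\end{Proposition}

\begin{proof}
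Put $\theta=\sum_{i\ne j}v(a_i-a_j)$. The image of $\Lambda$ in $M_8(K)/K^8$ has index $-\delta$. Its dual under the trace form is the lattice of matrices in $\Lambda$ with zero diagonal, which therefore has index $\delta$. The map $\ad a$ sends the first lattice into the second, with cokernel of length $\tau$. Hence $\theta=\tau+2\delta$.

For a derivation $D$ put $\xi=(Dg)g^{-1}$. Differentiating a Smith decomposition of $g$ shows that $\xi\in M_8(O)+\Lambda$. Moreover,
\begin{equation}\label{eq:DA}
g(DA)g^{-1}=Da+[a,\xi]\in\Lambda,\qquad g(DB)g^{-1}=Db+[b,\xi]\in\Lambda .
\end{equation}
Let $\mathcal D$ be the $O$-span of all triples $(\bar\xi,Da,Db)$, where the bar denotes the class modulo $K^8$. The linear map
\[
(\bar\xi,\dot a,\dot b)\longmapsto\bigl(g^{-1}(\dot a+[a,\xi])g,\ \dot b\bigr)
\]
has determinant of valuation $\theta$, and it sends $\mathcal D$ onto the span of the pairs $(DA,Db)$. That span projects onto a lattice of index at most $c$ in $M_8(O)$. Because of the derivations $\partial/\partial\beta_i$, it contains $0\oplus E$. So $\mathcal D$ is a lattice, and
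\begin{equation}\label{eq:upper}
\ind\mathcal D\le c+\delta-\theta=c-\tau-\delta .
\end{equation}

We now bound $\ind\mathcal D$ from below in two ways. The lattice
\[
\Xi=\{\xi\in M_8(O)+\Lambda:[b,\xi]\in\Lambda\}
\]
has index $-d$ and contains $O^8$, so $\ind\overline\Xi\ge-d$. By \eqref{eq:DA}, an element of $\mathcal D$ with $\dot b=0$ has $\bar\xi\in\overline\Xi$, and an element with $\bar\xi=0$ has $\dot a\in E$. By \eqref{eq:D}, we always have $\dot b\in E'$. Thus $\ind\mathcal D\ge\delta'-d+\delta$.

On the other hand, Lemma \ref{lem:alt} shows that the projection of $\mathcal D$ to $(\dot a,\dot b)$ has index at least $v(\Delta(a,b))\ge\ind O[a,b]=\delta+\epsilon$. Thus $\ind\mathcal D\ge\delta+\epsilon-d$. Together with \eqref{eq:upper}, these bounds give
\[
c-\tau\ge2\delta-d+\max(\delta',\epsilon).
\]
If $H=0$, then $O[b]=E=L=O^8$, so $\delta=d=\epsilon=0$. If $H>0$, apply Lemma \ref{lem:lattice}.
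\end{proof}

\section{Irreducibility of $\js$ for $n\le8$}

Given a triple $f=(f_0,f_1,f_2)$ of functions of $t$, put $z=f_0I+f_1A+f_2B$ and consider the condition
\begin{equation}\label{eq:main}
[A,B]\in zM_n .
\end{equation}
For $f=(t^m,0,0)$ this is the equation of $\V_n$. In general we have
\begin{equation}\label{eq:comm}
Az-zA=f_2[A,B],\qquad Bz-zB=-f_1[A,B].
\end{equation}
So if \eqref{eq:main} holds, then $t$, $A$ and $B$ induce commuting operators on $\coker z$. We write $\alpha$ for the dimension of the algebra that they generate. It is the dimension of the span of the monomials in $t,A,B$ modulo $zM_n$. Hence it is lower semicontinuous in families where $\dim\coker z$ is constant.

Let $\mathcal H$ be the Banach algebra of functions continuous on $|t|\le1$ and holomorphic inside. Consider the space of all $(f,A,B)$ whose entries are polynomials of degree less than $2nm$. Fix a point of it with $f=(t^m,0,0)$ and $[A,B]\equiv0\bmod t^m$. Let $\Omega$ be a small neighborhood of this point, on which $\det z$ has $nm$ zeros in $|t|<1$ and none on $|t|=1$. Let $\mathcal Y\subset\Omega$ be the set where \eqref{eq:main} holds over $\mathcal H$.

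\begin{Lemma}\label{lem:few}
Near any of its points, $\mathcal Y$ is defined by $n^2m-\alpha$ holomorphic equations, where $\alpha$ is computed at that point.
\end{Lemma}

\begin{proof}
Let $W$ range over $M_n(\mathcal H)$ and $R$ over polynomial matrices of degree less than $m$. The map $(W,R)\mapsto zW+R$ is an isomorphism onto $M_n(\mathcal H)$ for $z=t^mI$, and hence for all nearby $z$. So we can write $[A,B]=zW+R$, with $W$ and $R$ holomorphic on $\Omega$. The set $\mathcal Y$ is defined by the $n^2m$ coefficients of $R$.

Put $V=z^{-1}[A,B]=W+z^{-1}R$. For complex numbers $(\lambda,\mu)\ne(0,0)$, put $X=\lambda A+\mu B$ and $h=\lambda f_2-\mu f_1$. By \eqref{eq:comm}, $z^{-1}Xz=X+hV$. For $l\ge0$, the expression
\[
\Phi(Y)=\frac{\tr\bigl((X+hY)^{l+1}-X^{l+1}\bigr)}{(l+1)h}
\]
is a polynomial in $h$ and the entries of $X$ and $Y$, and $\Phi(V)$ vanishes identically. Since $\Phi(W)\in\mathcal H$, we obtain
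\[
\oint_{|t|=1}t^i\bigl(\Phi(W+z^{-1}R)-\Phi(W)\bigr)\,dt=0\qquad(i\ge0).
\]
This is a linear relation among the coefficients of $R$, with multipliers holomorphic on $\Omega$. At a point of $\mathcal Y$ we have $X+hW=z^{-1}Xz$, so the multipliers there form the functional
\[
R'\longmapsto\oint\tr(z^{-1}TR')\,dt,\qquad T=t^iX^l .
\]

Now let $T$ be any linear combination of the $t^iX^l$. The corresponding functional vanishes on $zM_n(\mathcal H)$, because $z^{-1}Tz\in M_n(\mathcal H)$. If it also vanishes on the matrices of degree less than $m$, it vanishes on all of $M_n(\mathcal H)$, and then $T\in zM_n(\mathcal H)$. Powers of linear forms span a polynomial ring in characteristic zero, so the $t^iX^l$ span a space of dimension $\alpha$ modulo $zM_n(\mathcal H)$. We thus have $\alpha$ relations that are independent at the given point. Near it, they express $\alpha$ of the equations in terms of the others.
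\end{proof}

Next we study \eqref{eq:main} at a single zero of $\det z$, working over $\CC[[t]]$. For $\ell\ge1$ and $j\ge0$, let $S(\ell,j)$ be the set of solutions $(f,A,B)$ with $v(\det z)=\ell$ and $\min_iv(f_i)=j$. These conditions and the value of $\alpha$ depend only on $(f,A,B)$ modulo $t^{\ell+1}$. We regard $S(\ell,j)$ as a locally closed subset of the space of such truncations.

\begin{Lemma}\label{lem:local}
Let $n=8$.
\begin{enumerate}
\item Every component of $\V_n$ other than $\overline U$ has codimension greater than $(n^2-n)m$.
\item At a point of $S(\ell,j)$ where $\alpha$ is locally constant, the codimension of $S(\ell,j)$ is at least $n\ell-\alpha+1$. The inequality is strict if $\alpha<\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first remove $f$. If $\ell=nj$, then $t^{-j}z$ is invertible, and we may replace $z$ by $t^jI$. If $\ell>nj$, then $f_1$ or $f_2$ has order exactly $j$. An invertible affine change of $(A,B)$ over $\CC[[t]]$, depending regularly on $f$ near the given point, then makes $z=t^jA$. This change preserves \eqref{eq:main} and $\alpha$.

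In both cases $S(\ell,j)$ is locally the product of $\{f\equiv0\bmod t^j\}$, which has codimension $3j$, with the set
\[
S'=\{(A,B):v(\det z)=\ell,\ [A,B]\in zM_n\},\qquad z=t^jI\ \text{ or }\ z=t^jA .
\]
Let $Z$ be a component of $S'$. Let $A$ be the generic arc of the closure of its first projection, and use the notation of Proposition \ref{prop:arc}. The fibers of the projection of $S'$ are vector spaces, so $Z$ contains the whole fiber over $A$.

Put $Q=M_n(O)/[A,M_n(O)]$. The fiber over $A$ has codimension $n\ell-\mathrm{length}(Q/zQ)$. The torsion of $Q$ has length $\tau$, and $z$ acts on the free quotient with determinant $\det z$. Hence $\mathrm{length}(Q/zQ)\le\tau+\ell$, and
\begin{equation}\label{eq:codim}
\codim Z\ge(n-1)\ell+c-\tau .
\end{equation}
The fiber contains the matrix $B$ of Proposition \ref{prop:arc}. The algebra $E/zE$ has length $\ell$ and acts faithfully on $\coker z$, and the image of $O[a,b]$ in it has colength at most $\epsilon$. So the generic value of $\alpha$ on $Z$ is at least $\ell-\epsilon$.

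For (1), take $j=m$ and $z=t^mI$, so that $S'$ is the product of $\V_n$ with an affine space. If $H=0$, then $B_0$ has distinct eigenvalues, so the component meets $U'$ and equals $\overline U$. If $H>0$, then $c>\tau$, and \eqref{eq:codim} gives the assertion.

For (2), the bounds just proved give
\[
3j+\codim Z-(n\ell-\alpha)\ge\eta,\qquad\text{where }\eta=3j+c-\tau-\epsilon .
\]
If $H=0$, then $\epsilon=0$ and $\alpha\ge\ell$. It therefore suffices to show that $\eta\ge1$ when $H=0$, and $\eta>1$ when $H>0$. Let $\pi_i\in M_n(K)$ be the spectral projections of $A$. By \eqref{eq:DA}, $Da_i=\tr(\pi_iDA)$.

Suppose first that $z=t^jI$, so that $j\ge1$. The component $Z$ is defined modulo $t^j$. Hence every matrix $t^jX$ with $X\in M_n(\kappa[[t]])$ is of the form $DA$. Applying \eqref{eq:D} to $a_i$ and to $a_i-a_l$, we find that $t^j\pi_i$ and $t^{j-v(a_i-a_l)}(\pi_i-\pi_l)$ lie in $M_n(O)$. The first fact lets us take $w=j$. The second gives $v_{il}\le j-v(a_i-a_l)\le j-v_{il}$, so $2H\le j$. By Proposition \ref{prop:arc}, $\eta\ge3j$ if $H=0$, and $\eta>j\ge1$ if $H>0$.

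Suppose now that $z=t^jA$. The connected group of invertible matrices $I+t^jX$ acts by $(A,B)\mapsto(A(I+t^jX),B)$. This action preserves $zM_n$. It also preserves $S'$, since $Bz\in zM_n$ by \eqref{eq:comm}, and hence it preserves $Z$. So every matrix $t^jAX$ is of the form $DA$. Now $v(Da_i)\ge v(a_i)$ gives $t^j\pi_i\in M_n(O)$, and we may take $w=j\ge H$.

In this case some $a_i$ has positive valuation, so $I$ is not of the form $DA$. Adding a new transcendental scalar to $A$ therefore lowers $c$ by one, and it changes none of $E$, $H$, $\tau$, $\epsilon$. Proposition \ref{prop:arc}, applied to this matrix, gives $\eta\ge3j+1$ if $H=0$, and $\eta>3j+1-w-2H\ge1$ if $H>0$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:irr}
In characteristic zero, $\js$ is irreducible for all $n\le8$ and all $k\ge1$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:sum} we may assume $n=8$. Let $Z$ be a component of $\V_n$. Form $\mathcal Y\subset\Omega$ around a point of $Z$ that lies on no other component. We claim that every irreducible component $Y$ of $\mathcal Y$ has codimension at most $(n^2-n)m$.

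At a point $y\in Y$, let $t_1,\dots,t_r$ be the distinct zeros of $\det z$ in the unit disc. Let $\ell_i$, $j_i$, $\alpha_i$ be the corresponding local invariants, so that $\sum\ell_i=nm$ and $\sum\alpha_i=\alpha$. Choose $y$ so that $\mathcal Y=Y$ near $y$, and so that $r$ and all these invariants are constant on $Y$ near $y$.

Consider the map on $\Omega\times\CC^r$ that takes the Taylor expansions of $(f,A,B)$ at $t_i$ modulo $(t-t_i)^{\ell_i+1}$, for $i=1,\dots,r$. Since $\sum(\ell_i+1)\le2nm$, Hermite interpolation shows that it is a submersion near $(y,t_1,\dots,t_r)$. There the preimage of $\prod S(\ell_i,j_i)$ projects bijectively onto a neighborhood of $y$ in $Y$. It follows that each $\alpha_i$ is locally constant on $S(\ell_i,j_i)$, and that
\[
\codim Y=\sum_i\bigl(\codim S(\ell_i,j_i)-1\bigr).
\]
By Lemma \ref{lem:local}(2), the right side is at least $\sum(n\ell_i-\alpha_i)=n^2m-\alpha$, with strict inequality if some $\alpha_i<\ell_i$. By Lemma \ref{lem:few}, $\codim Y\le n^2m-\alpha$. So $\alpha_i\ge\ell_i$ for all $i$. Hence $\alpha\ge nm$, which proves the claim.

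Now intersect $\mathcal Y$ with the affine subspace $f=(t^m,0,0)$. By the claim, the intersection has codimension at most $(n^2-n)m$ in that subspace. Near the chosen point it is the product of $Z$ with an affine space. So $\codim Z\le(n^2-n)m$, and Lemma \ref{lem:local}(1) gives $Z=\overline U$.
\end{proof}

As in \cite{SS}, irreducibility has a consequence for commuting triples.

\begin{Corollary}
Let $F$ have characteristic zero, and let $C\in M_{nm}(F)$ have one eigenvalue and $n\le8$ Jordan blocks, all of size $m\ge2$. Then every commuting triple $(A,B,C)$ lies in the closure of the simultaneously diagonalizable triples. In particular, $\dim_FF[A,B,C]\le nm$.
\end{Corollary}

\begin{proof}
By Theorem \ref{thm:irr} it suffices to treat $(A,B)\in U$. There $B$ is a polynomial in $A$ and $C$ (\cite[\S2]{SS}), and $(A,C)$ lies in the closure of the simultaneously diagonalizable pairs (\cite{MT}). The bound on the dimension is a closed condition that holds for diagonal triples.
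\end{proof}

\end{document}
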